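\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Dg}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mg}{\mathcal M}
\newcommand{\Se}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The left margin of the spectrum of a Schr\"odinger operator with a purely imaginary potential, without non-degeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

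\begin{document}
\maketitle

\begin{abstract}
Let $\A_h=-h^2\Delta+iV$ act in a bounded domain, where $V$ is real and has no critical points. For planar wires, Almog and Helffer found the leading term of $\inf\Re\sigma(\A_h)$ as $h\to0$, assuming that the current density has non-degenerate minima on the contacts. We prove their formula without this assumption, in every dimension $d\ge2$ and for $C^1$ data. We also show that the number of eigenvalues near the margin is of exact order $h^{-2(d-1)/3}$. For general potentials in the plane, the same method removes the Morse condition required until now. The corresponding formula holds for all real-analytic data, and for all smooth data outside a set of $h$ of logarithmic density zero. It also holds for the Bloch--Torrey operator on every convex $C^1$ domain.
\end{abstract}

\section{Introduction}

\subsection{Main assumptions}

We study
\[
\A_h=-h^2\Delta+iV
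\]
in a bounded domain $\Omega\subset\R^d$, $d\ge2$, and write $n=d-1$. The boundary is the disjoint union of two relatively open sets $\pa\Omega_D$, $\pa\Omega_N$ and a set of corners $\pa\Omega_c$. Any of these may be empty. Our geometric assumption is the following.
\begin{description}
\item[(R)] For each $x\in\pa\Omega$ there is a $C^1$ diffeomorphism $\Phi$ of a neighborhood $O$ of $x$ onto a ball $B$ centered at $\Phi(x)=0$, with $D\Phi(x)$ orthogonal. If $x\notin\pa\Omega_c$, then $\Phi(\Omega\cap O)=B\cap\{y_d>0\}$. If $x\in\pa\Omega_c$, then $\Phi(\Omega\cap O)=B\cap\{y_1>0,\ y_d>0\}$; the open faces in $\{y_d=0\}$ and $\{y_1=0\}$ correspond to $\pa\Omega_D$ and $\pa\Omega_N$, and their common edge to $\pa\Omega_c$.
\end{description}
The operator is defined by its form on $\{u\in H^1(\Omega):u|_{\pa\Omega_D}=0\}$, which imposes the Neumann condition on $\pa\Omega_N$. It has compact resolvent. Eigenvalues are counted with algebraic multiplicity.

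Let $\vec\nu$ be the inward unit normal. Corners are counted as Dirichlet points and are given the normal of the Dirichlet face. Set
\[
j=\nabla V\cdot\vec\nu,\qquad \pa\Omega_\perp=\{x\in\pa\Omega:\nabla V(x)=j(x)\vec\nu(x)\}.
\]
\begin{description}
\item[(V)] $V\in C^1(\R^d,\R)$, $\nabla V\ne0$ on $\overline\Omega$, and $\pa\Omega_c\subset\pa\Omega_\perp$.
\end{description}
Both (R) and (V) are assumed throughout. The set $\pa\Omega_\perp$ is then compact and non-empty. We call $V$ a \emph{wire potential} if it is locally constant on $\pa\Omega_D$ and $\nabla V$ is nowhere normal to $\pa\Omega_N$.

Let $a_1^D<a_2^D<\cdots$ and $a_1^N<a_2^N<\cdots$ be the moduli of the zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$. For $x\in\pa\Omega_\perp$ of type $\#\in\{D,N\}$ put
\[
\mu(x)=a_1^\#|j(x)|^{2/3}e^{i\frac\pi3\sign j(x)},\qquad
\ell(x)=\Re\mu(x)=\tfrac12a_1^\#|j(x)|^{2/3}.
\]
The problem is to compare
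\[
\Lambda_h=h^{-2/3}\inf\Re\sigma(\A_h)\qquad\text{with}\qquad\Lambda=\min_{\pa\Omega_\perp}\ell .
\]

The inequality $\liminf\Lambda_h\ge\Lambda$ goes back to Almog \cite{Al}, who considered the normal state of a superconducting wire. Henry \cite{Hen} added resolvent estimates. The reverse inequality is harder, because quasimodes of a non-self-adjoint operator need not lie near eigenvalues. It was proved for smooth domains by Almog and Henry \cite{AHen} and by Almog, Grebenkov and Helffer \cite{AGH}. The latter assume that $V|_{\pa\Omega}$ has a non-degenerate Hessian wherever $\ell=\Lambda$. The more recent studies \cite{HKR,AFHR} of the Bloch--Torrey operator, where $V=x_1$, also concern this non-degenerate situation.

Wire potentials never satisfy that condition. Almog and Helffer \cite[Theorems 1.1 and 1.3]{AH} proved $\Lambda_h\to\Lambda$ for harmonic wire potentials in simply connected planar domains with piecewise $C^{4,\beta}$ boundary. They require one of two alternatives for the minima of $|\nabla V|$ on $\overline{\pa\Omega_D}$. Either all of them lie inside the contacts and have non-zero second derivative, or all of them are corners and have non-zero first derivative. In another direction, Arnaiz, Bony and Michel \cite{ABM} treat interior critical points of $V$ with a homogeneous leading part. In all these works the eigenvalues come from a model operator with discrete spectrum. Such a model is not available for an arbitrary degeneracy.

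\subsection{Main results}

For $E\in V(\pa\Omega_\perp)$ define
\[
\Lambda(E)=\min_{\pa\Omega_\perp\cap\{V=E\}}\ell,\qquad
\Se(E)=\{x\in\pa\Omega_\perp:V(x)=E,\ \ell(x)=\Lambda(E)\}.
\]
We say that $E$ is a \emph{minimal level} if $\Lambda(E)=\Lambda$. Surface measure on $\pa\Omega$ is denoted by $|\cdot|_\pa$ or $ds$.

\subsubsection{Wire potentials}

\begin{theorem}\label{thm:wire}
Let $V$ be a wire potential and $J_m=\min_{\overline{\pa\Omega_D}}|\nabla V|$. Then
\begin{equation}\label{eq:wire}
\lim_{h\to0}\frac1{h^{2/3}}\inf\Re\sigma(\A_h)=\frac{a_1^D}{2}\,J_m^{2/3}.
\end{equation}
Moreover, let $E\in V(\pa\Omega_\perp)$, $x_0\in\Se(E)$ and $\delta>0$. There is $C>0$ such that, for all small $h$,
\begin{multline}\label{eq:count}
C^{-1}h^{-2(d-1)/3}\le
\#\{\lambda\in\sigma(\A_h):|\lambda-iE-h^{2/3}\mu(x_0)|<\delta h^{2/3}\}\\
\le Ch^{-2(d-1)/3}.
\end{multline}
\end{theorem}

Formula \eqref{eq:wire} contains both main theorems of \cite{AH}. Nothing is assumed about the set where $J_m$ is attained, and $V$ need not be harmonic.

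\subsubsection{General potentials}

\begin{theorem}\label{thm:plane}
Let $d=2$, $\pa\Omega_c=\emptyset$, and let $\pa\Omega$ and $V$ be $C^\infty$.
\begin{enumerate}
\item[(i)] If, for some minimal level $E$, the function $V|_{\pa\Omega}-E$ vanishes to finite order at each point of $\Se(E)$, then $\Lambda_h\to\Lambda$.
\item[(ii)] If $\pa\Omega$ and $V$ are real-analytic, then $\Lambda_h\to\Lambda$.
\item[(iii)] In all cases $\liminf\Lambda_h=\Lambda$. More precisely, for every $\delta>0$ the set $H=\{h:|\Lambda_h-\Lambda|>\delta\}$ satisfies $\int_{H\cap(r,1)}dh/h=o(|\log r|)$ as $r\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ext}
Let $d\ge2$, $\pa\Omega_c=\emptyset$, and let $E$ be a minimal level. Suppose that $\Se(E)$ has an open neighborhood $U$ in $\pa\Omega$ such that $V-E$ is positive throughout $\overline U\setminus\Se(E)$, or negative throughout. Suppose also that
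\begin{equation}\label{eq:m}
m(r)=|\{s\in U:|V(s)-E|\le r\}|_\pa
\end{equation}
satisfies $m(2r)\le Cm(r)$ for small $r$. Then $\Lambda_h\to\Lambda$. In particular, if $V=x_1$ and $\Omega$ is any bounded convex $C^1$ domain with boundary condition $\#\in\{D,N\}$, then $\Lambda_h\to a_1^\#/2$.
\end{theorem}

\begin{remark}
We do not know whether the exceptional set in Theorem \ref{thm:plane}(iii) can be removed, and we do not treat degenerate saddle points of $V|_{\pa\Omega}$ for $d\ge3$. Some condition beyond (R) and (V) is needed for convergence, as the appendix shows. Our method gives no second term in the expansion of an eigenvalue.
\end{remark}

We construct no quasimodes. Instead we compute the limit of a perturbation determinant far to the left of the spectrum. If there were too few eigenvalues near the margin, this limit would continue analytically to the right, and so would the Cauchy transform of a certain positive measure. The latter is easily ruled out. The principle that an analytic singularity of a classical measure forces many spectral points is due to Sjöstrand \cite{Sj}, who used it for resonances. Traces were used to produce eigenvalues of non-self-adjoint problems in \cite{HRW}, and the comparison with an absorbing operator is a standard device in resonance counting. The reduction to Airy models follows \cite{Al,Hen,AGH}.

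Section \ref{sec:lower} proves the lower bound for $C^1$ data, together with a variant that includes an absorbing potential. The determinant is studied in Section \ref{sec:det}, and the three theorems are deduced in Section \ref{sec:upper}. The appendix contains a $C^1$ potential for which $\Lambda_h$ does not tend to $\Lambda$.

\section{Lower bound}\label{sec:lower}

\subsection{Main statement}

Fix $E\in\R$ and let $\eps=h^{2/3}$. The operator $\eps^{-1}(\A_h-iE)$ is unitarily equivalent to
\[
P_\eps=-\Delta+iV_\eps\quad\text{in }\Omega_\eps=\eps^{-1}\Omega,\qquad V_\eps(y)=\eps^{-1}(V(\eps y)-E).
\]
Let $L$ be a Lipschitz constant for $V$ on $\overline\Omega$, and hence for $V_\eps$. Let $\kappa(t)=\max(0,\min(1,2-|t|))$. For $\chi\in C_0^\infty(\R^d,[0,\infty))$ and $M\ge1$ we introduce the absorbing potential
\[
K_\eps(y)=\chi(\eps y)\,\kappa\big(\dist(y,\pa\Omega_\eps)/M\big)\,\kappa\big(V_\eps(y)/M\big).
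\]
For $s\in\pa\Omega_\perp\setminus\pa\Omega_c$ with $V(s)=E$, and $c\in\R$, the corresponding objects on $\R_+$ are
\[
\LL_{s,c}=-\pa_\tau^2+i(c+j(s)\tau),\qquad
K_{s,c}(\tau)=\chi(s)\,\kappa(\tau/M)\,\kappa\big((c+j(s)\tau)/M\big).
\]
The boundary condition at $\tau=0$ is the one imposed at $s$.

\begin{proposition}\label{prop:lower}
(a) If $0<b<\Lambda$, then $\|(\A_h-\lambda)^{-1}\|\le Ch^{-2/3}$ for small $h$ and $\Re\lambda\le bh^{2/3}$. In particular $\liminf\Lambda_h\ge\Lambda$.

(b) Let $b,R>0$ and suppose that
\begin{equation}\label{eq:chi}
b-\chi<\ell\quad\text{on }\pa\Omega_\perp\cap\{V=E\}.
\end{equation}
Then $M$ can be chosen so that
\[
G_\eps(z)=(P_\eps+K_\eps-z)^{-1},\qquad G_{s,c}(z)=(\LL_{s,c}+K_{s,c}-z)^{-1}
\]
exist and are bounded from $L^2$ to $H^1$, uniformly for small $\eps$, all $(s,c)$, $\Re z\le b$ and $|\Im z|\le R$.
\end{proposition}

\subsection{Preliminary lemma}

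We use two known facts; see \cite{Al} and \cite[Sections 2 and 4]{AGH}, in particular Proposition 2.4 of \cite{AGH} and the remark after it. The realization $\LL^\#$ of $-\pa_\tau^2+i\tau$ on $\R_+$ has compact resolvent and simple eigenvalues $a_k^\#e^{i\pi/3}$, and
\begin{equation}\label{eq:airy}
\|e^{-t\LL^\#}\|\le Ce^{-ta_1^\#/2}.
\end{equation}
On a whole Euclidean space, $\|e^{-t(-\Delta+iJ\cdot y)}\|=e^{-|J|^2t^3/12}$.

For $x\in\pa\Omega$ let $\Mg_x=-\Delta+i\nabla V(x)\cdot y$ on the tangent half-space or quarter-space, with the boundary conditions inherited from $\Omega$. For $x\in\overline\Omega$ let $\Mg_x^0$ be the same expression on $\R^d$.

\begin{lemma}\label{lem:model}
Let $F\subset\pa\Omega$ be compact and let $\beta\in C(F)$ satisfy $\beta<\ell$ on $F\cap\pa\Omega_\perp$. Then $(\Mg_x-z)^{-1}$ and its adjoint are bounded from $L^2$ to $H^1$, uniformly for $x\in F$ and $\Re z\le\beta(x)$. For any $b$, the same holds for $\Mg_x^0$, uniformly for $x\in\overline\Omega$ and $\Re z\le b$.
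\end{lemma}

\begin{proof}
Write $\nabla_\|V=\nabla V-j\vec\nu$. We separate the normal variable from the others, after an even reflection in the Neumann face if $x$ is a corner. By dilation,
\[
\|e^{-t\Mg_x}\|\le C\exp\Big(-\tfrac12a_1^\#|j(x)|^{2/3}t-\tfrac1{12}|\nabla_\|V(x)|^2t^3\Big).
\]
We claim that $\int_0^\infty e^{t\beta(x)}\|e^{-t\Mg_x}\|\,dt$ is bounded on $F$. Let $x_k\to x$ in $F$. If $|\nabla_\|V(x_k)|$ stays away from $0$, the cubic term gives a bound. If it tends to $0$, then by (V) the sequence cannot approach a corner along $\pa\Omega_N$. Hence $x\in\pa\Omega_\perp$, and the coefficient $\frac12a_1^\#|j(x_k)|^{2/3}$ tends to $\ell(x)>\beta(x)$. This proves the claim, and with it the bound in $L^2$.

The gradient is controlled by
\[
\|\nabla u\|^2=\Re\langle(\Mg_x-z)u,u\rangle+\Re z\,\|u\|^2.
\]
Adjoints are obtained by complex conjugation. For $\Mg_x^0$ use $\min_{\overline\Omega}|\nabla V|>0$.
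\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

We prove both parts together. In (a) take $\chi=0$, $R=\infty$ and $F=\pa\Omega$. In (b) take $F=\pa\Omega\cap\{V=E\}$. In both cases let $\beta=b-\chi$.

The resolvent is compact, so an a priori estimate is enough. By accretivity we may assume $\Re z\ge-1$. Let $q$ be the form of $P_\eps+K_\eps-z$, and let $\|v\|_*=\sup|q(v,w)|$, taken over $w$ in the form domain with $\|w\|_{H^1}\le1$. The real part of $q(v,v)$ gives
\begin{equation}\label{eq:H1}
\|v\|_{H^1}\le\|v\|_*+(b+1)^{1/2}\|v\|.
\end{equation}

\subsubsection{Local estimate}

We show that there is $C_0$ with the following property. For every $\rho\ge1$, if $M$ is large and then $\eps$ is small,
\begin{equation}\label{eq:local}
\|v\|\le C_0\|v\|_*
\end{equation}
for all $v$ in the form domain supported in a ball $B(y_0,\rho)$ with $y_0\in\overline{\Omega_\eps}$.

If $|V_\eps(y_0)-\Im z|\ge L\rho+1$, then $\|v\|^2\le|\Im q(v,v)|\le\|v\|_*\|v\|_{H^1}$, and \eqref{eq:local} follows from \eqref{eq:H1}.

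Otherwise $z'=z-K_\eps(y_0)-iV_\eps(y_0)$ is bounded in terms of $\rho$. By compactness it suffices to consider a sequence $\eps\to0$ along which $\eps y_0\to x\in\overline\Omega$, and along which the ball either always or never meets $\pa\Omega_\eps$. On the ball,
\[
iV_\eps+K_\eps-z=i\nabla V(x)\cdot(y-y_0)-z'+O(\rho/M)+o(1).
\]
If the ball does not meet the boundary, we compare with $\Mg=\Mg_x^0$, noting that $\Re z'\le b$.

If it does, we compare with $\Mg=\Mg_x$. In case (b) we have $|V_\eps(y_0)|\le R+L\rho+1$, so $V(x)=E$, and $K_\eps(y_0)=\chi(\eps y_0)$ once $M\ge R+(L+1)\rho+1$. Thus in both cases $x\in F$ and $\Re z'\le\beta(x)+o(1)$. We change variables by $y\mapsto\eps^{-1}D\Phi(x)^{-1}\Phi(\eps y)$, where $\Phi$ is the chart at $x$. The differential of this map tends to the identity uniformly on the ball.

In either situation $q(v,w)$ differs from the form of $\Mg-z''$ by at most
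\[
(C\rho/M+o(1))\|v\|_{H^1}\|w\|_{H^1},
\]
for some $z''$ in the half-plane allowed by Lemma \ref{lem:model}. Take $w=(\Mg^*-\overline{z''})^{-1}v$, multiplied by a cutoff equal to $1$ near the support of $v$. Then $\|w\|_{H^1}\le C\|v\|$, and
\[
\|v\|^2\le C\big(\|v\|_*+(C\rho/M+o(1))\|v\|_{H^1}\big)\|v\|,
\]
with $C$ independent of $\rho$ and $M$. Together with \eqref{eq:H1}, this proves \eqref{eq:local}.

\subsubsection{Partition of unity}

Let $\sum\theta_i^2=1$, where $\theta_i$ is supported in a ball $B_i$ of radius $\rho/2$, $|\nabla\theta_i|\le C/\rho$, and the balls have bounded overlap. If $(P_\eps+K_\eps-z)u=f$, then
\[
q(\theta_iu,w)=\langle\theta_if,w\rangle+\int(u\nabla\theta_i\cdot\nabla\bar w-\bar w\nabla\theta_i\cdot\nabla u).
\]
Hence $\|\theta_iu\|_*\le\|\theta_if\|+C\rho^{-1}\|u\|_{H^1(B_i\cap\Omega_\eps)}$. Squaring \eqref{eq:local} and summing gives $\|u\|\le C(\|f\|+\rho^{-1}\|u\|_{H^1})$. For large $\rho$, \eqref{eq:H1} now yields $\|u\|_{H^1}\le C\|f\|$.

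The same two steps apply to $\LL_{s,c}+K_{s,c}$, with no change of variables. The local models are the Airy operators on $\R$ and on $\R_+$, whose resolvent bounds are uniform in $s$ by \eqref{eq:chi} and \eqref{eq:airy}. We take $M$ large enough for both operators. \qed

\section{The perturbation determinant}\label{sec:det}

\subsection{Main statement}

Fix $E\in V(\pa\Omega_\perp)$, a number $b$ with $\Lambda(E)<b\le\frac32\Lambda(E)$, and a bounded open interval $I$. Set
\[
W=\{z:\Re z<b,\ \Im z\in I\},\qquad Z_b=\{s\in\pa\Omega_\perp:V(s)=E,\ \ell(s)\le b\}.
\]
Let $U\supset Z_b$ be relatively open in $\pa\Omega$. Given $\eps_k\to0$ and $m_k>0$, define measures $\varpi_k$ on $\overline U\times\R$ by
\[
\int\varphi\,d\varpi_k=\frac1{m_k}\int_U\varphi\Big(s,\frac{V(s)-E}{\eps_k}\Big)\,ds .
\]
We call $(\eps_k,m_k)$ \emph{admissible} if $\varpi_k$ converges vaguely to a Radon measure $\varpi$ carried by $(\pa\Omega_\perp\setminus\pa\Omega_c)\times\R$. Note that $V(s)=E$ on the support of $\varpi$. Let $\omega$ be the image of $\varpi$ under $(s,c)\mapsto\mu(s)+ic$, and let $\omega_r$ be the image of its restriction to $|c|\le r$. For large $r$, the measures $\omega$ and $\omega_r$ agree in $W$.

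\begin{proposition}\label{prop:main}
Let $(\eps_k,m_k)$ be admissible and put $N_k=m_k\eps_k^{-n}$. If $P_{\eps_k}$ has $o(N_k)$ eigenvalues in $W$, then for all large $r$ the function
\[
\mathcal C(z)=\int\frac{d\omega_r(\zeta)}{\zeta-z}
\]
extends holomorphically from $W\cap\{\Re z<\Lambda(E)\}$ to $W$.
\end{proposition}

\subsection{Bounds on the determinant}

In this subsection we only assume the hypotheses of Proposition \ref{prop:lower}(b), and $z$ lies in the half-strip considered there. Let $p=2d+2$ and $A=1+2\sup\chi$. Using the regularized determinant \cite[Chapter 9]{Si}, set
\[
\Dg_\eps(z)={\det}_p(I-K_\eps G_\eps(z)),\qquad \Dg_{s,c}(z)={\det}_p(I-K_{s,c}G_{s,c}(z)).
\]
Recall that $\log|\det_p(I-B)|\le C\|B\|_p^p$, where $\|\cdot\|_p$ is the Schatten norm, and that
\begin{equation}\label{eq:series}
\log{\det}_p(I-B)=-\sum_{l\ge p}\frac{\Tr B^l}{l}=O(\|B\|_p^p)\qquad\text{if }\|B\|\le\tfrac12 .
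\end{equation}
The last condition holds for our operators when $\Re z\le-A$.

\begin{lemma}\label{lem:det}
The zeros of $\Dg_\eps$ and $\Dg_{s,c}$ are the eigenvalues of $P_\eps$ and $\LL_{s,c}$, with the same multiplicities. Moreover
\begin{equation}\label{eq:upperD}
\log|\Dg_\eps(z)|\le C|\supp K_\eps|,\qquad|\Dg_{s,c}(z)|\le C,
\end{equation}
and, for $\Re z\le-A$,
\begin{equation}\label{eq:leftD}
|\log\Dg_\eps(z)|\le C|\supp K_\eps|,\qquad|\log\Dg_{s,c}(z)|\le C|\Re z|^{-p/2}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the indices and write $B=KG$. By (R) there is an extension operator $\mathcal E:H^1(\Omega_\eps)\to H^1(\R^d)$, bounded uniformly in $\eps$. Write
\[
B=K(1-\Delta)^{-1/2}\cdot(1-\Delta)^{1/2}\mathcal EG .
\]
The inequality $\|f(y)g(-i\nabla)\|_p\le C\|f\|_{L^p}\|g\|_{L^p}$ of \cite[Theorem 4.1]{Si} applies because $p>d$. It gives
\[
\|B\|_p^p\le C|\supp K|\,\|G\|_{L^2\to H^1}^p .
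\]
The same holds on $\R_+$. For $\Re z\le-1$, accretivity gives $\|G\|_{L^2\to H^1}\le|\Re z|^{-1/2}$. This proves \eqref{eq:upperD} and \eqref{eq:leftD}.

Since $P-z=(I-B)G^{-1}$, the zeros of $\Dg$ are the eigenvalues of $P$. From $B'=BG$ we obtain
\[
\Dg'/\Dg=-\Tr\big[G(I-B)^{-1}B^p\big]=-\Tr\Big[(P-z)^{-1}-\sum_{l=0}^{p-1}GB^l\Big].
\]
Integration around an eigenvalue shows that the order of the zero is the rank of the Riesz projection.
\end{proof}

We also need a volume bound. Suppose that $\supp\chi\cap\pa\Omega\subset U$. For small $\eps$ and any Borel set $Y\subset\supp K_\eps$,
\begin{equation}\label{eq:vol}
|Y|\le C\eps^{-n}\big|\{s\in U:|V(s)-E|\le C\eps,\ \dist(s,\eps Y)\le C\eps\}\big|_\pa .
\end{equation}
Indeed, for $y\in Y$ the set $B(\eps y,3M\eps)\cap\pa\Omega$ has measure at least $\eps^n/C$ and lies in the set on the right. Integrate over $y$ and apply Fubini's theorem.

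\subsection{Asymptotics far to the left}

We return to the setting of Proposition \ref{prop:main}. Choose $\chi$ with $\chi=b$ on $Z_b$ and $\supp\chi\cap\pa\Omega\subset U$, and choose $R$ with $I\subset(-R,R)$. Then \eqref{eq:chi} holds, and we fix $M$ as in Proposition \ref{prop:lower}(b). By \eqref{eq:vol},
\begin{equation}\label{eq:volN}
|\supp K_{\eps_k}|\le CN_k .
\end{equation}
Fix $r\ge2M(1+L)$, so that $K_{s,c}=0$ for $|c|>r$.

\begin{lemma}\label{lem:limit}
For $z\in W_0:=W\cap\{\Re z<-A\}$,
\begin{equation}\label{eq:f}
\frac{\log\Dg_{\eps_k}(z)}{N_k}\longrightarrow f(z):=\frac1{(2\pi)^n}\int_{|c|\le r}\int_{\R^n}\log\Dg_{s,c}(z-|\xi|^2)\,d\xi\,d\varpi(s,c).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: a local density.} Drop the indices and set
\[
Q=G(KG)^d,\qquad X=\sum_{l\ge0}\frac{(KG)^lK}{p+l}.
\]
By \eqref{eq:series}, $\log\Dg=-\Tr(KQXQ)$.

Let $\Delta_N$ be the Neumann Laplacian of $\Omega_\eps$. Trotter's formula and the domination of mixed by Neumann boundary conditions \cite[Chapter 4]{Ou} give $|Gg|\le(1-\Delta_N)^{-1}|g|$. The bound $\|e^{t\Delta_N}\|_{L^2\to L^\infty}\le C\max(1,t^{-d/4})$ holds in $\Omega$ by \cite[Section 2.4]{Da}, and hence uniformly in $\Omega_\eps$ by dilation. Therefore $(KG)^d$ and $Q$ are uniformly bounded from $L^2$ to $L^\infty$.

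By interior regularity $Qg$ is continuous, so $(Qg)(y)=\int q_yg$ with $\|q_y\|\le C$. The kernel of $Q$ is symmetric, because that of $G$ is. Thus $K^{1/2}Q$ and $QK^{1/2}$ are Hilbert--Schmidt, and
\begin{equation}\label{eq:t}
\log\Dg=\int t(y)\,dy,\qquad t(y)=-K(y)\,(QXq_y)(y),\qquad|t|\le CK .
\end{equation}

{\bf Step 2: blow-up.} Let $s_k\in\pa\Omega$ satisfy $s_k\to s\in\pa\Omega_\perp\setminus\pa\Omega_c$ and $(V(s_k)-E)/\eps_k\to c$. Move the origin to $s_k/\eps_k$. The domains then converge locally, as $C^1$ graphs, to the half-space $\Pi=\{\tau>0\}$, where $\tau=y\cdot\vec\nu(s)$. The functions $V_{\eps_k}$ and $K_{\eps_k}$ converge locally uniformly to $c+j(s)\tau$ and $K_{s,c}(\tau)$. An index $k$ refers to $\Omega_{\eps_k}$, and objects without an index refer to the limit problem in $\Pi$. All functions are extended by zero.

Suppose that $g_k\rightharpoonup g$ in $L^2(\R^d)$. We claim that $G_kg_k\rightharpoonup Gg$. The functions $G_kg_k$ are bounded in $H^1(\Omega_{\eps_k})$. After flattening the boundary, we see that any weak limit belongs to $H^1(\Pi)$, vanishes on $\pa\Pi$ in the Dirichlet case, and satisfies the limit equation against compactly supported test functions. Such a solution is unique. Indeed, testing the homogeneous equation for $u$ with $\theta^2u$, where $\theta$ is a cutoff, gives $A\|\theta u\|^2\le\|u\nabla\theta\|^2$, and we let $\theta\to1$. This proves the claim.

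It follows that $X_kg_k\rightharpoonup Xg$ and $Q_kg_k\rightharpoonup Qg$. By Step 1, $Q_kg_k$ and its Laplacian are locally bounded in $\Pi$, so $Q_kg_k\to Qg$ locally uniformly in $\Pi$. Now let $y_k\to y\in\Pi$. Applying this to the restrictions of a fixed $g$ gives $q_{k,y_k}\rightharpoonup q_y$. Applying it to $g_k=X_kq_{k,y_k}$ gives
\begin{equation}\label{eq:tconv}
t_k(y_k)\longrightarrow t(y)=:t_{s,c}(\tau).
\end{equation}
The tangential Fourier transform turns $G$ into the direct integral of the operators $G_{s,c}(z-|\xi|^2)$. Plancherel's formula and the one-dimensional version of \eqref{eq:t} therefore give
\begin{equation}\label{eq:fourier}
\int_0^\infty t_{s,c}(\tau)\,d\tau=\frac1{(2\pi)^n}\int_{\R^n}\log\Dg_{s,c}(z-|\xi|^2)\,d\xi .
\end{equation}

{\bf Step 3: integration.} Let $\psi$ be continuous and supported in a small neighborhood of a point of $\pa\Omega\setminus\pa\Omega_c$, where $\Omega$ lies above a $C^1$ graph in the direction of a unit vector $e$. Parametrize this region by
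\[
y=\frac{s}{\eps_k}+\frac{\tau e}{e\cdot\vec\nu(s)},\qquad s\in\pa\Omega,\ \tau>0 .
\]
Then $dy=\eps_k^{-n}\,d\tau\,ds$, and hence
\[
\frac1{N_k}\int\psi(\eps_ky)\,t_k(y)\,dy=\int T_k\,d\varpi_k,\qquad T_k=\int_0^\infty\psi(\eps_ky)\,t_k(y)\,d\tau .
\]
The integrand vanishes unless $s\in U$, $\tau\le C$ and $|V(s)-E|\le C\eps_k$. In particular the $T_k$ are uniformly bounded. By \eqref{eq:tconv} and dominated convergence, $T_k$ tends to $\psi(s)\int t_{s,c}\,d\tau$ along every sequence of points of $\supp\varpi_k$ that converges to a point $(s,c)$ with $s\in\pa\Omega_\perp\setminus\pa\Omega_c$. These points carry $\varpi$, so
\[
\int T_k\,d\varpi_k\longrightarrow\int\psi(s)\int_0^\infty t_{s,c}\,d\tau\,d\varpi .
\]
We sum over a partition of unity covering the boundary outside the $\eta$-neighborhood of $\pa\Omega_c$. By \eqref{eq:t} and \eqref{eq:vol}, the upper limit of the remaining contribution is at most $C\varpi\{\dist(s,\pa\Omega_c)\le2\eta,\ |c|\le C\}$. This tends to $0$ with $\eta$, and \eqref{eq:fourier} completes the proof.
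\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

{\bf Step 1: $f$ extends to $W$.} The functions $u_k=N_k^{-1}\log|\Dg_{\eps_k}|$ are subharmonic in $W$. They are uniformly bounded above by \eqref{eq:upperD} and \eqref{eq:volN}, and they converge boundedly to $\Re f$ in $W_0$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, a subsequence converges in $L^1_{\rm loc}(W)$ to a subharmonic function $u$. The measure $\Delta u_k$ is $2\pi/N_k$ times the counting measure of the eigenvalues, so $\Delta u=0$. Since $W$ is convex and $u=\Re f$ in $W_0$, the function $f$ extends holomorphically to $W$.

{\bf Step 2: the singular part of $f$.} Let $(s,c)\in\supp\varpi$ with $s\in\pa\Omega_\perp\setminus\pa\Omega_c$ and $|c|\le r$, and put $\zeta=\mu(s)+ic$. We have $a_2^D/a_1^D\approx1.75$ and $a_2^N/a_1^N\approx3.19$, while $b\le\frac32\Lambda(E)\le\frac32\ell(s)$. Hence $\zeta$ is the only eigenvalue of $\LL_{s,c}$ that can lie in $W$. By Lemma \ref{lem:det},
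\[
\Dg_{s,c}(z)=(\zeta-z)\,e_{s,c}(z),
\]
where $e_{s,c}$ is holomorphic and has no zeros in $W$.

By \eqref{eq:upperD} and the maximum principle, $|e_{s,c}(z)|\le C/\dist(z,\pa W)$. By \eqref{eq:leftD}, $|e_{s,c}|\ge1/C$ at a fixed point of $W_0$. Harnack's inequality now shows that $\log|e_{s,c}|$, and therefore $e'_{s,c}/e_{s,c}$, is locally bounded in $W$, uniformly in $(s,c)$.

Observe that $z\in W$ implies $z-|\xi|^2\in W$. Put $T=b+A$. By \eqref{eq:leftD}, the part of \eqref{eq:f} with $|\xi|^2\ge T$ is holomorphic in $W$. Consequently, in $W_0$,
\[
(2\pi)^nf'(z)=-\int\int_{|\xi|^2<T}\frac{d\xi\,d\omega_r(\zeta)}{\zeta+|\xi|^2-z}+f_1(z),
\]
with $f_1$ holomorphic in $W$. By Step 1, the double integral extends holomorphically to $W$.

{\bf Step 3: removal of the $\xi$ integral.} Differentiate $n$ times and restore the region $|\xi|^2\ge T$, whose contribution is holomorphic in $W$. We find that
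\[
g(z)=\int\int_{\R^n}\frac{d\xi\,d\omega_r(\zeta)}{(\zeta+|\xi|^2-z)^{n+1}}
\]
extends holomorphically from $W_0$ to $W$. Since $g(z)=O(|z|^{-n/2-1})$ as $\Re z\to-\infty$, the function $\int_{\R^n}g(z-|\eta|^2)\,d\eta$ is holomorphic in $W$. In $W_0$ it equals
\[
\int\int_{\R^{2n}}\frac{d\xi\,d\omega_r(\zeta)}{(\zeta+|\xi|^2-z)^{n+1}}=\frac{\pi^n}{n!}\,\mathcal C(z).
\]
Finally, $\omega_r$ is carried by $\{\Re\zeta\ge\Lambda(E)\}$, so this identity persists in $W\cap\{\Re z<\Lambda(E)\}$. \qed

\section{Upper bound}\label{sec:upper}

\subsection{Obstructions to analytic continuation}

Let $\Gamma_\pm=\{te^{\pm i\pi/3}:t\ge2\Lambda(E)\}$. These two rays contain $\mu(s)$ for every $s\in\pa\Omega_\perp$ with $V(s)=E$.

\begin{lemma}\label{lem:cauchy}
Suppose that the conclusion of Proposition \ref{prop:main} holds.
\begin{enumerate}
\item[(a)] If $\omega$ is carried by $\Gamma_+\cup\Gamma_-$, and each of these rays that meets $W$ has its endpoint in $W$, then $\omega(W)=0$.
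\item[(b)] If $\omega$ is carried by the line $\Re\zeta=\Lambda(E)$, then it has a real-analytic density on $\Lambda(E)+iI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $W\setminus(\Gamma_+\cup\Gamma_-)$ is connected, and the integral defining $\mathcal C$ is holomorphic there. So this locally integrable function agrees almost everywhere in $W$ with the extension. Hence $-\pi\omega_r=\pa_{\bar z}\mathcal C=0$ in $W$.

(b) The function $y\mapsto\pi^{-1}\Re\mathcal C(\Lambda(E)-t+iy)$ is the Poisson integral of $\omega_r$. As $t\downarrow0$ it tends weakly to $\omega_r$. On $I$ it also tends locally uniformly to $\pi^{-1}$ times the real part of the extension.
\end{proof}

\subsection{Wire potentials}

\begin{proposition}\label{prop:flat}
Let $x_0\in\Se(E)$, and suppose that every neighborhood of $x_0$ meets $\pa\Omega\cap\{V=E\}$ in a set of positive surface measure. Then \eqref{eq:count} holds for every $\delta>0$.
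\end{proposition}

\begin{proof}
Let $\delta'=\frac12\min(\delta,\Lambda(E))$, and take
\[
b=\Lambda(E)+\delta',\qquad I=\Im\mu(x_0)+(-\delta',\delta'),\qquad U=\pa\Omega,\qquad m_k=1 .
\]
For any $\eps_k\to0$, dominated convergence gives $\varpi=\mathbf 1_{\{V=E\}}\,ds\otimes\delta_0$. The tangential gradient of $V$ vanishes almost everywhere on a level set, and $|\pa\Omega_c|_\pa=0$. The sequence is therefore admissible.

The measure $\omega$ is carried by $\Gamma_+\cup\Gamma_-$. Only one of these rays meets $W$, and its endpoint is $\mu(x_0)\in W$. Since $\mu$ is continuous on $\pa\Omega_\perp$, our hypothesis gives $\omega(W)>0$. By Proposition \ref{prop:main} and Lemma \ref{lem:cauchy}(a), there is no sequence along which $P_\eps$ has $o(\eps^{-n})$ eigenvalues in $W$. Thus $P_\eps$ has at least $\eps^{-n}/C$ eigenvalues in $W$ for all small $\eps$. Proposition \ref{prop:lower}(b) with $\chi=0$ shows that their real parts exceed $\Lambda(E)-\delta'$. They therefore lie within distance $\delta$ of $\mu(x_0)$, which proves the first inequality in \eqref{eq:count}.

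For the second, choose new values of $b$ and $R$ so large that the open half-strip $\{\Re z<b,\ |\Im z|<R\}$ contains the closed disc $|z-\mu(x_0)|\le\delta$. Take $\chi=b$ on $\overline\Omega$. By Lemma \ref{lem:det} and \eqref{eq:vol}, the subharmonic functions $\eps^n\log|\Dg_\eps|$ are uniformly bounded above in the half-strip, and uniformly bounded below at one point. Their Riesz masses on the disc are therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wire}]
For a wire potential, $\pa\Omega_\perp=\overline{\pa\Omega_D}$ and $\Lambda=a_1^DJ_m^{2/3}/2$. Near each point of $\overline{\pa\Omega_D}$, corners included, $V$ is constant on the Dirichlet face. Proposition \ref{prop:flat} thus applies to every $x_0\in\Se(E)$ and gives \eqref{eq:count}. Taking a minimal level gives $\limsup\Lambda_h\le\Lambda$. Proposition \ref{prop:lower}(a) gives the reverse inequality.
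\end{proof}

\subsection{Planar domains}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Proposition \ref{prop:lower}(a) we only need upper bounds on $\Lambda_h$. Let $E$ be a minimal level and take $I=(-3\Lambda,3\Lambda)$.

(i) The points of $\Se(E)$ are isolated in $\pa\Omega_\perp$. Hence $\Se(E)=\{s_1,\dots,s_N\}$ is finite, and $Z_b=\Se(E)$ for $b$ close to $\Lambda$. Let $U$ be a union of small arcs about these points. In terms of the arclength $t$ from $s_i$ we have
\[
V-E=\alpha_it^{q_i}(1+o(1)),\qquad\alpha_i\ne0,\quad q_i\ge2 .
\]
Let $q=\max q_i$ and $m_k=\eps_k^{1/q}$. Every sequence $\eps_k\to0$ is then admissible, with
\[
\int\varphi\,d\varpi=\sum_{i:\,q_i=q}\int_\R\varphi(s_i,\alpha_it^q)\,dt .
\]
The measure $\omega$ is carried by $\Re\zeta=\Lambda$. If $q_i=q$, it gives mass at least $\eta^{1/q}/C$ to the $\eta$-neighborhood of $\mu(s_i)\in W$, so it has no bounded density there. By Proposition \ref{prop:main} and Lemma \ref{lem:cauchy}(b), $P_\eps$ has an eigenvalue in $W$ for all small $\eps$. Now let $b\downarrow\Lambda$.

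(ii) If (i) does not apply, then $V|_{\pa\Omega}$ is constant near some point of $\Se(E)$, and Proposition \ref{prop:flat} applies.

(iii) By (i) we may assume that $V|_{\pa\Omega}-E$ vanishes to infinite order at some point of $\Se(E)$. By Proposition \ref{prop:flat} we may also assume that some neighborhood of $\Se(E)$ meets $\pa\Omega\cap\{V=E\}$ in a null set. Then $Z_{\Lambda+\delta}$ is a null set for small $\delta<\Lambda/2$. So is its image under $\ell$, since $\ell$ is Lipschitz. Choose $b\in(\Lambda,\Lambda+\delta)$ outside this image. We can then choose $U\supset Z_b$ with
\[
\overline U\cap\pa\Omega_\perp\cap\{V=E\}=Z_b .
\]
Define $m$ by \eqref{eq:m}. Because of the zero of infinite order,
\begin{equation}\label{eq:slow}
\log m(r)=o(|\log r|)\qquad\text{as }r\to0 .
\end{equation}

We claim that there is an integer $k\ge2$ such that $P_\eps$ has an eigenvalue in $W$ whenever
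\begin{equation}\label{eq:good}
\eps<k^{-2}\quad\text{and}\quad m(k\eps)\le(1+k^{-1})\,m(\eps/k).
\end{equation}
If not, pick a counterexample $\eps_k$ for each $k$ and let $m_k=m(\eps_k)$. For each fixed $r>0$ we have $\varpi_k\{|c|\le r\}=m(r\eps_k)/m(\eps_k)\to1$. A subsequence of $\varpi_k$ therefore converges to a probability measure on $(\overline U\cap\{V=E\})\times\{0\}$. Near a point outside $\pa\Omega_\perp$, the set $\{|V-E|\le r\eps_k\}$ has length $O(\eps_k)$, which is $o(m_k)$ by \eqref{eq:slow}. The limit is thus carried by $Z_b\times\{0\}$, and the subsequence is admissible. Since $\ell<b$ on $Z_b$, $\omega$ is a probability measure on $(\Gamma_+\cup\Gamma_-)\cap W$. Both endpoints lie in $W$, so this contradicts Proposition \ref{prop:main} and Lemma \ref{lem:cauchy}(a). The claim follows.

The function $\phi(t)=-\log m(e^{-t})$ is non-decreasing, and it is $o(t)$ by \eqref{eq:slow}. With $a=\log k$,
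\[
\int_0^T\big(\phi(t+a)-\phi(t-a)\big)\,dt\le2a\big(\phi(T+a)-\phi(-a)\big)=o(T).
\]
Hence the set of $t>0$ for which $\eps=e^{-t}$ violates \eqref{eq:good} has density zero. Outside this set $\Lambda_h<\Lambda+\delta$. Since $t=\frac23|\log h|$, this proves (iii).
\end{proof}

\subsection{Degenerate extrema}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By complex conjugation we may assume that $V\ge E$ on $U$. For $b$ close to $\Lambda$ we have $Z_b\subset U$, by compactness. Take $I=(-2\Lambda,2\Lambda+1)$, and suppose that $P_{\eps_k}$ has no eigenvalue in $W$ for some sequence $\eps_k\to0$.

Let $m_k=m(\eps_k)$. The doubling condition makes the measures $\varpi_k$ locally bounded. A subsequence therefore converges to a measure $\varpi$ on $\Se(E)\times[0,\infty)$, and $\varpi(\Se(E)\times[0,1])\ge1$. Thus $\omega$ is carried by the half-line $\Lambda+i[-\sqrt3\Lambda,\infty)$, and $\omega(W)\ge1$. By Proposition \ref{prop:main} and Lemma \ref{lem:cauchy}(b), $\omega$ has a real-analytic density on $\Lambda+iI$. This density vanishes on a subinterval, hence identically, which is a contradiction. Letting $b\downarrow\Lambda$ and using Proposition \ref{prop:lower}(a), we obtain $\Lambda_h\to\Lambda$.

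Now let $V=x_1$ and let $\Omega$ be convex. Then $\ell=a_1^\#/2$ on all of $\pa\Omega_\perp$. Take $E=\min_{\overline\Omega}x_1$ and $U=\pa\Omega$, so that $\Se(E)=\pa\Omega\cap\{x_1=E\}$. Near this set the boundary is a graph $x_1=E+\varphi(x')$, where $\varphi\ge0$ is convex and $|\nabla\varphi|\le1$. The set $\{\varphi\le2r\}$ lies in the image of $\{\varphi\le r\}$ under the dilation of ratio $2$ about a zero of $\varphi$. Hence $m(2r)\le2^{n+1/2}m(r)$ for small $r$.
\end{proof}

\appendix
\section{A potential for which convergence fails}

Let $\Omega$ be the unit disc with the Dirichlet condition, and let $\vartheta$ be the polar angle. Fix a small $\alpha>0$ and put $x_0=(\cos\alpha,\sin\alpha)$. Let $\theta$ be a smooth non-increasing function on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Define $V_1=-x_1$ and
\[
V_{k+1}=V_k-2^{-k}\sin\alpha\,(\vartheta-\alpha)\,\theta(|x-x_0|/r_k),
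\]
where the radii $r_k\le\alpha/2$ are chosen below. The $k$th correction is $O(2^{-k}\alpha)$ in $C^1$ and $O(2^{-k}r_k)$ in $L^\infty$. Hence $V_k$ converges in $C^1$ to a potential $V$ satisfying (V).

We have $\pa_\vartheta V_k(x_0)=2^{1-k}\sin\alpha$, and the normal derivative at $x_0$ does not depend on $k$. For the limit $V$ we therefore have $x_0\in\pa\Omega_\perp$ and
\[
\Lambda\le\tfrac12a_1^D(\cos\alpha)^{2/3}<\tfrac12a_1^D .
\]
Along the circle, the derivative of $(\vartheta-\alpha)\theta(|x-x_0|/r_k)$ is at most $1$. If $r_k$ is small, the inequality $\pa_\vartheta V_k>0$ on $(0,\pi)$ is thus inherited by $V_{k+1}$. For each $V_k$ the set $\pa\Omega_\perp$ is then $\{(\pm1,0)\}$, and the corresponding value of $\Lambda$ is $a_1^D/2$.

By Proposition \ref{prop:lower}(a), there are $h_k<1/k$ and $C_k$ such that
\[
\|(-h_k^2\Delta+iV_k-\lambda)^{-1}\|\le C_k\qquad\text{for }\Re\lambda\le\big(\tfrac12a_1^D-\tfrac1k\big)h_k^{2/3}.
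\]
These constants depend only on $r_1,\dots,r_{k-1}$. We can therefore choose the radii inductively so that $\|V-V_k\|_\infty<1/(2C_k)$ for all $k$. A Neumann series then gives $\Lambda_{h_k}\ge\frac12a_1^D-\frac1k$ for the potential $V$. Consequently $\limsup\Lambda_h>\Lambda$.

\end{document}
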